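\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\subw}{\mathit{subw}}
\newcommand{\ssubw}{\mathtt{sem}\mbox{-}\mathit{subw}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\LP}{\mathrm{LP}_w}
\newcommand{\CSP}{\mathrm{CSP}}

\title{Semantic Width and Fixed-Parameter Tractability in the Arity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Gottlob, Lanzinger and Pichler showed that bounded semantic submodular width marks the boundary of fixed-parameter tractability for constraint satisfaction problems (CSPs). Their parameter is the size of the whole structure $\bA$ of constraint scopes. We show that the largest arity can be used instead. If $\bA$ has arity $r$ and semantic submodular width at most $w$, then an instance $(\bA,\bB)$ can be decided in time $((2wr)^r|\bA||\bB|)^{O(w\log 2w)}$, and also in time $2^{\mathrm{poly}(wr/\varepsilon)}|\bA|^{O(w\log 2w)}|\bB|^{w+\varepsilon}$. Neither algorithm is given the core of $\bA$. Assuming $\mathrm{FPT}\neq\mathrm{W}[1]$, the two parameters therefore have the same tractable recursively enumerable classes. This also holds for unions of conjunctive queries. As a consequence, Grohe's equivalence of fixed-parameter tractability and polynomial time extends from bounded arity to arity $O(\log|\bA|/\log\log|\bA|)$. We leave that equivalence open for unrestricted arity.
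\end{abstract}

\section{Introduction}

A CSP instance asks for a homomorphism from a structure $\bA$, which lists the constraint scopes, to a structure $\bB$, which lists the permitted tuples. Parameterizing by $|\bA|$ suits database queries, which tend to be short. In scheduling, coloring or configuration problems, however, there are many constraints, and it is the individual constraint that is small. A running time $f(|\bA|)\cdot|\bB|^{O(1)}$ says little about such instances.

\begin{quote}
\textbf{Research Challenge:} Which classes of CSPs remain fixed-parameter tractable when only the arity is a parameter?
\end{quote}

For bounded arity, Grohe~\cite{Gro07} proved that fixed-parameter tractability and polynomial time coincide, and that both amount to bounded treewidth of the cores, unless $\mathrm{FPT}=\mathrm{W}[1]$. For unbounded arity, Marx~\cite{Mar13} characterized the fixed-parameter tractable classes of hypergraphs by submodular width. Chen, Gottlob, Lanzinger and Pichler~\cite{CGLP20} lifted this to classes of structures and to unions of conjunctive queries (UCQs), where the criterion is bounded \emph{semantic} submodular width. Both of these characterizations assume the Exponential Time Hypothesis. Lanzinger~\cite{Lan26} recently showed that $\mathrm{FPT}\ne\mathrm{W}[1]$ suffices for Marx's lower bound.

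The algorithms behind these results do not answer our question. Let $r$ be the arity, $w$ the semantic submodular width, and $N$ the input size. The algorithm of~\cite{CGLP20} finds the core by exhaustive search. The consistency algorithm of Dalmau, Kolaitis and Vardi~\cite{DKV02} avoids the core, but takes time $N^{O(wr)}$. Its extension by Chen and Dalmau~\cite{CD05} needs bounded generalized hypertree width. Lanzinger~\cite{Lan26} extends Grohe's theorem to bounded incidence degeneracy, through a width bound that grows with the degeneracy. He also obtains time $N^{(\log N)^{1+o(1)}}$ for all hypergraph classes of bounded submodular width. We give an algorithm whose exponent depends on $w$ alone and whose remaining factor depends only on $w$ and $r$.

\begin{quote}
\textbf{Main Result 1:} Assuming $\mathrm{FPT}\ne\mathrm{W}[1]$, a recursively enumerable class of CSPs or UCQs is fixed-parameter tractable in the arity if and only if it has bounded semantic submodular width.
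\end{quote}

For a fixed query, the PANDA, Jaguar and Guanaco algorithms~\cite{ANS17,AC26a,AC26b} bring the exponent of $|\bB|$ down to essentially the submodular width. This exponent is compatible with the smaller parameter.

\begin{quote}
\textbf{Main Result 2:} CSPs and UCQs of semantic submodular width at most $w$ can be decided in time $f(r,w,\varepsilon)\cdot n^{O(w\log 2w)}\cdot|\bB|^{w+\varepsilon}$, where $n$ is the size of the left-hand side.
\end{quote}

Our main algorithm is a Sherali--Adams relaxation~\cite{SA90} restricted to a small, data-dependent family of partial assignments. The unrestricted hierarchy was related to the treewidth of cores by Carbonnel, Romero and \v{Z}ivn\'y~\cite{CRZ22}. Our family is generated by multiplicative weights, in the spirit of the specialist predictors of~\cite{FSSW97}. The analysis uses Marx's idea of charging a variable relative to its earlier neighbors~\cite{Mar13}.

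Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} proves the main results, Section~\ref{sec:ptime} derives their consequences for polynomial time, and Section~\ref{sec:concl} concludes. The appendix contains the full proofs of two technical lemmas.

\section{Preliminaries}\label{sec:prelim}

\subsection{Parameterized Complexity}

A problem is \emph{fixed-parameter tractable in} a parameter $k$ if it can be solved in time $f(k)N^{O(1)}$ for a computable $f$. Membership of the input in the class under discussion is a promise. We use the RAM model. Logarithms are binary unless a base is shown. The numbers $w\ge1$ and $0<\varepsilon\le1$ are rationals known to the algorithms.

\subsection{Constraint Satisfaction Problems}

Structures are finite and relational, with nonempty domains and positive arities. Relations are lists of tuples, and $|\bA|$ is the total size of $\bA$. We write $\bA\to\bB$ if a homomorphism exists. The problem $\CSP(\mathcal A)$ is to decide this for $\bA\in\mathcal A$ and arbitrary $\bB$. The \emph{arity} of $\bA$ is the length of its longest tuple. Elements of a left-hand structure that occur in no tuple are discarded, and instances with no left-hand tuple are accepted at once.

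The hypergraph $H(\bA)$ has vertex set $A$, and the entries of each tuple form an edge. Distinct vertices are \emph{adjacent} if they share an edge. Paths and components refer to this adjacency. We write $N(D)$ for the set of vertices outside $D$ with a neighbor in $D$.

Two structures are \emph{equivalent} if each maps to the other. A \emph{core} of $\bA$ is a minimal equivalent substructure $\bC$. There is a homomorphism $\bA\to\bC$ that fixes $C$ pointwise. Applying it to a tuple gives the following fact.
\begin{equation}\label{eq:induced}
\text{Two elements of $C$ that are adjacent in $H(\bA)$ are adjacent in $H(\bC)$.}
\end{equation}

A \emph{literal} is a pair $(v,b)\in A\times B$, and we say that it is \emph{on} $v$. Partial assignments are viewed as sets of literals. A \emph{local solution} for a tuple $\bar a\in R^{\bA}$ is an assignment to its entries that sends it into $R^{\bB}$. Let $\mathcal T$ be the set of all local solutions, and put $M=|\bA||\bB|$, so that $|\mathcal T|\le M$. A set of literals is \emph{consistent} if it is a partial assignment and every tuple of $\bA$ has a local solution that agrees with it on their common domain.

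\subsection{Unions of Conjunctive Queries}

A UCQ $U$ is a finite set of structures $\bA_i$, its \emph{disjuncts}. It \emph{holds} on $\bB$ if $\bA_i\to\bB$ for some $i$. Its size $|U|$ is the sum of the sizes of the disjuncts, and its arity is their largest arity. Two UCQs are equivalent if they hold on the same structures.

\subsection{Decompositions and Their Widths}

A \emph{tree decomposition} of a hypergraph $H$ assigns a set of vertices, called a bag, to each node of a tree. Every edge must lie in a bag, and the nodes whose bags contain a given vertex must form a subtree. A set function $b$ on $V(H)$ is \emph{edge-dominated} if $b(e)\le1$ for all edges $e$. We have $\subw(H)\le w$ if every monotone, submodular, edge-dominated $b$ with $b(\emptyset)=0$ admits a tree decomposition with $b(X)\le w$ for all bags $X$. This applies in particular to nonnegative vertex weights $\mu$, with $\mu(X)=\sum_{v\in X}\mu(v)$.

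The width of a structure is that of its hypergraph, and the width of a UCQ is the maximum over its disjuncts. In both cases $\ssubw$ is the least submodular width of an equivalent object.

\begin{proposition}[\cite{CGLP20}]\label{prop:core}
If $\bC$ is a core of $\bA$, then $\ssubw(\bA)=\subw(\bC)$. If a UCQ $U$ has $\ssubw(U)\le w$, then for every disjunct $\bA_i$ there is a disjunct $\bA_j$ with $\bA_j\to\bA_i$ and $\ssubw(\bA_j)\le w$.
\end{proposition}

\begin{proposition}[\cite{CGLP20,Lan26}]\label{prop:hard}
Assume $\mathrm{FPT}\ne\mathrm{W}[1]$. A recursively enumerable class of structures or UCQs of unbounded semantic submodular width is not fixed-parameter tractable in the size of the left-hand side.
\end{proposition}

Indeed, the proofs of Theorems~1 and~2 in~\cite{CGLP20} give unconditional fpt-reductions from a recursively enumerable hypergraph class of unbounded submodular width. Such a class is $\mathrm{W}[1]$-hard by~\cite[Theorem~1.4]{Lan26}.

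\section{Main Results}\label{sec:main}

\subsection{Parameterizing by Size vs.\ Parameterizing by Arity}

When $|\bA|$ is the parameter, a homomorphism from $\bA$ onto its core can be found by brute force. When the arity is the parameter, finding one is NP-hard. Let $\bA$ be the disjoint union of a triangle and a 3-colorable graph. The arity is 2 and the core is a triangle, but a homomorphism onto the core is a 3-coloring. Our algorithm must therefore decide instances without finding their solutions.

The separators that we use in the core have about $wr\log 2w$ elements. We do not know where they lie in $\bA$, and we cannot afford to list all assignments of that size. Instead, we list the assignments that have a short description. A description specifies the variables together with their values. The main work is to show that these assignments suffice for a recursion through the unknown core.

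\subsection{Constraint Satisfaction Problems}

\begin{theorem}\label{thm:main}
Let $\mathcal A$ be a recursively enumerable class of structures, and assume $\mathrm{FPT}\ne\mathrm{W}[1]$. The following are equivalent.
\begin{enumerate}
\item $\CSP(\mathcal A)$ is fixed-parameter tractable in the arity of $\bA$.
\item $\CSP(\mathcal A)$ is fixed-parameter tractable in $|\bA|$.
\item $\mathcal A$ has bounded semantic submodular width.
\end{enumerate}
\end{theorem}

The new implication is from (3) to (1). It follows from an unconditional statement.

\begin{theorem}\label{thm:lp}
For every instance $(\bA,\bB)$ with $\bA$ of arity $r$ there is a linear program $\LP(\bA,\bB)$ that can be constructed and solved in time
\[
\bigl((2wr)^r\,|\bA|\,|\bB|\bigr)^{O(w\log 2w)}.
\]
It is feasible if $\bA\to\bB$. The converse holds whenever $\ssubw(\bA)\le w$.
\end{theorem}

The width enters the proof only through the next lemma, which is proved in Appendix~\ref{app:sep}. Given a linear order on the vertices, call a set \emph{closed} if it contains all earlier neighbors of each of its members. It is essential that the order in the lemma does not depend on $\mu$.

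\begin{lemma}\label{lem:sep}
There is a computable integer $K=O(w\log 2w)$ with the following property. Let $\subw(H)\le w$, let $\gamma$ be nonnegative vertex weights, and let $z\in V(H)$. Then there are a linear order on $V(H)$ and a family $\mathcal S$ of closed sets containing $z$ such that
\begin{enumerate}
\item for each $S\in\mathcal S$, every component $Q$ of $H-S$ has $\gamma(Q)\le\frac56\gamma(V(H))$;
\item for all edge-dominated nonnegative vertex weights $\mu$, some $S\in\mathcal S$ has $\mu(S)\le K$.
\end{enumerate}
\end{lemma}

\paragraph{Short descriptions.}
Put
\[
s=4(K+2)r,\qquad \lambda=\max\{s+1,\lceil M^{1/r}\rceil\}.
\]
A \emph{marking} is a set $P$ of literals with an integer exponent $k(\ell)\ge0$ for each $\ell\in P$. Subsets of $P$ inherit these exponents. The \emph{cost} of $\ell$ is $k(\ell)+1$, and the cost of a set is the sum over its members. For a local solution $\tau$ and any literal $\ell$ define
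\[
W_P(\tau)=\prod_{\ell'\in P\cap\tau}\lambda^{k(\ell')},
\qquad
W_P(\ell)=\sum_{\tau\in\mathcal T:\ \ell\in\tau}W_P(\tau).
\]
The marking is \emph{light} if $\sum_{\tau\in\mathcal T}W_P(\tau)\le\lambda^2M$. Subsets of light markings are light.

A consistent assignment with an ordering of its literals has a \emph{greedy marking}. Process the literals in order. Give $\ell$ the least exponent $k\ge0$ with $\lambda^kW_P(\ell)\ge M$, where $P$ is the marking of the preceding literals. Such an exponent exists because consistency places $\ell$ in a local solution.

\begin{lemma}\label{lem:greedy}
The greedy marking of a consistent assignment with at most $s$ literals is light. Its literals on any one edge of $H(\bA)$ have total cost at most $4r$.
\end{lemma}
\begin{proof}
Adding $\ell$ increases the total weight by $(\lambda^k-1)W_P(\ell)$. This is less than $\lambda M$ by the minimality of $k$. The final total is thus at most $M+s\lambda M\le\lambda^2M$. By consistency, the literals on an edge lie in one local solution. Its weight is at most $\lambda^2M\le\lambda^{r+2}$, so their exponents sum to at most $r+2$. Their cost is at most $2r+2\le4r$.
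\end{proof}

\begin{definition}
A \emph{record} $(P,R)$ consists of a light marking $P$ of cost at most $s$ and an ordered subset $R=\{\ell_1,\dots,\ell_n\}$ such that, for every $j$,
\begin{equation}\label{eq:predict}
\lambda^{k(\ell_j)}\,W_{(P\setminus R)\cup\{\ell_1,\dots,\ell_{j-1}\}}(\ell_j)\ge M.
\end{equation}
We call $P\setminus R$ its \emph{context}. A \emph{description} of a set $\alpha$ of literals is a sequence of records $(P_0,R_0),\dots,(P_q,R_q)$, each with its own exponents, such that
\[
\alpha=R_0\cup\dots\cup R_q
\quad\text{and}\quad
P_i\setminus R_i\subseteq R_0\cup\dots\cup R_{i-1}\ \text{ for all $i$.}
\]
Its \emph{charge} is $\sum_i1.1^i\cost(R_i)$. A set of literals is \emph{cheap} if it is contained in a set with a description of charge at most $15s$.
\end{definition}

\begin{lemma}\label{lem:count}
There are $\lambda^{O(s)}$ cheap sets, and they can be listed in time $\lambda^{O(s)}$.
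\end{lemma}
\begin{proof}
In a description of charge at most $15s$ we have $\sum_i\cost(R_i)\le15s$. Also $R_i=\emptyset$ for $i>\log_{1.1}(15s)$, so $O(\log s)$ records suffice. Generate them in order. There are at most $2^{15s}$ choices for a context. The costs of the literals of $P_i$ form a sequence of positive integers with sum at most $s$, which gives at most $2^s$ choices. Over all records, these choices contribute a factor $s^{O(s)}$.

It remains to choose the literals of each $R_i$, one at a time. We discard a branch as soon as its current marking $P$ is not light. Otherwise $\sum_\ell W_P(\ell)\le r\lambda^2M$. For a given exponent $k$, at most $r\lambda^{k+2}\le\lambda^{3(k+1)}$ literals then satisfy~\eqref{eq:predict}. This contributes at most $\lambda^{45s}$ in total. Passing to subsets contributes at most $2^{15s}$. Finally, $s<\lambda$ and $M\le\lambda^s$, so the enumeration takes time $\lambda^{O(s)}$.
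\end{proof}

\paragraph{The relaxation.}
The program $\LP(\bA,\bB)$ has a variable $p(\alpha)\ge0$ for each set $\alpha$ obtained by adding at most one literal to a cheap set. Its constraints are
\begin{align}
p(\emptyset)&=1,\notag\\
p(\alpha)&=0&&\text{if $\alpha$ is not consistent},\notag\\
p(\alpha)&=\sum_{b\in B}p(\alpha\cup\{(v,b)\})&&\text{if $\alpha$ is cheap and $v\in A$}.\label{eq:sa}
\end{align}
Repeated use of~\eqref{eq:sa} shows that $p(\alpha')\ge p(\alpha)$ whenever $\alpha$ is cheap and $\alpha'\subseteq\alpha$.

For the analysis, fix a core $\bC$ of $\bA$ and a feasible solution $p$. From here on, neighbors, components and closed sets are taken in $H(\bC)$. A \emph{state} is a partial assignment $\alpha$ with $\dom\alpha\subseteq C$ and $p(\alpha)>0$ that has a description of charge at most $12s$. The empty assignment is a state. If $\alpha$ is a state and $(\beta,\beta)$ is a record, then $\alpha\cup\beta$ is cheap: placing the record in front gives charge at most $s+1.1\cdot12s\le15s$.

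The next lemma extends a state to a separator. The one after it restores the bound on the charge.

\begin{lemma}\label{lem:extend}
Let $\alpha$ be a state, and fix a linear order on $C$. There are nonnegative vertex weights $\mu$, with $\mu(e)\le4r$ for every edge $e$ of $H(\bC)$, such that the following holds. Every closed set $S$ with $\mu(S)\le4Kr$ has an assignment $\beta$ for which $(\beta,\beta)$ is a record and $p(\alpha\cup\beta)>0$.
\end{lemma}
\begin{proof}
Mark every consistent assignment $\beta$ on a closed set greedily in the given order. Write $c_v(\beta)$ for the cost of its literal on $v$. By~\eqref{eq:induced}, the exponent of that literal depends only on the literal itself and on the literals and exponents at the earlier neighbors of $v$. By induction along the order, restricting $\beta$ to a closed subset therefore changes none of the remaining costs.

For closed $X$, let $\Omega(X)$ be the set of consistent assignments on $X$ of cost at most $s$. By Lemma~\ref{lem:greedy}, each $\beta\in\Omega(X)$ gives a record $(\beta,\beta)$, so $\alpha\cup\beta$ is cheap. For a function $f$ on $\Omega(X)$ put
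\[
\langle f\rangle_X=\frac1{p(\alpha)}\sum_{\beta\in\Omega(X)}p(\alpha\cup\beta)f(\beta).
\]
If $Y\subseteq X$ are closed and $f\ge0$ is a function on $\Omega(Y)$, applied to $\Omega(X)$ by restriction, then
\begin{equation}\label{eq:mono}
\langle f\rangle_X\le\langle f\rangle_Y.
\end{equation}
To see this, add the vertices of $X\setminus Y$ in increasing order. All intermediate sets are closed, and each step is an instance of~\eqref{eq:sa} with some nonnegative terms omitted.

Let $X_v$ be the least closed set containing $v$, and define $\mu(v)=\langle c_v\rangle_{X_v}$. Consider an edge $e=\{v_1<\dots<v_n\}$. Put $Y_0=\emptyset$ and $Y_i=X_{v_i}$. These sets are nested, because the $v_i$ are pairwise adjacent. By Lemma~\ref{lem:greedy}, the function $f_i=4r-c_{v_1}-\dots-c_{v_i}$ is nonnegative on $\Omega(Y_i)$. Hence~\eqref{eq:mono} gives
\[
\mu(v_i)+\langle f_i\rangle_{Y_i}=\langle f_{i-1}\rangle_{Y_i}\le\langle f_{i-1}\rangle_{Y_{i-1}}.
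\]
Summing over $i$ yields $\mu(e)\le\langle f_0\rangle_\emptyset=4r$.

Now put $L=s-4r$ and $g_X(\beta)=\max\{0,L-\cost(\beta|_X)\}$. Suppose that $X$ and $X'=X\cup\{v\}$ are closed, with $v\notin X$. If $\beta\in\Omega(X)$ has cost less than $L$, then by Lemma~\ref{lem:greedy} every consistent extension to $v$ has cost at most $L+4r=s$. Thus no nonzero term of~\eqref{eq:sa} is omitted for such $\beta$, and $\langle g_X\rangle_{X'}=\langle g_X\rangle_X$. Since $g_{X'}\ge g_X-c_v$ and $X_v\subseteq X'$, we obtain from~\eqref{eq:mono} that
\[
\langle g_{X'}\rangle_{X'}\ge\langle g_X\rangle_X-\mu(v).
\]
Adding the vertices of $S$ in increasing order gives $\langle g_S\rangle_S\ge L-\mu(S)\ge4r>0$. So some $\beta\in\Omega(S)$ has $p(\alpha\cup\beta)>0$.
\end{proof}

\begin{lemma}\label{lem:restrict}
For every state $\alpha$ there are nonnegative weights $\gamma$ on $C$ with the following property. Let $\beta$ be an assignment on $S\subseteq C$ such that $(\beta,\beta)$ is a record and $p(\alpha\cup\beta)>0$. If $Q$ is a component of $H(\bC)-S$ with $\gamma(Q)\le\frac56\gamma(C)$, then $\beta\cup\alpha|_Q$ is a state.
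\end{lemma}
\begin{proof}
Fix a description $(P_i,R_i)_i$ of $\alpha$ of charge at most $12s$. Let $\gamma(v)$ be the contribution of the literals on $v$ to the charge. Given $\beta$ and $Q$, let $P_i'$ consist of the literals of $P_i$ on $Q\cup S$, and let $R_i'$ consist of the literals of $R_i$ on $Q$. Exponents and orders are inherited.

Each $(P_i',R_i')$ is a record. Lightness and the cost bound pass to subsets. For~\eqref{eq:predict}, take $\ell\in R_i'$ and a local solution $\tau\ni\ell$. By~\eqref{eq:induced}, every literal of $P_i\cap\tau$ is on $Q\cup S$. If such a literal was in the old context or preceded $\ell$ in $R_i$, then it is in the new context or precedes $\ell$ in $R_i'$. So the weight of $\tau$ in~\eqref{eq:predict} has not decreased.

Place $(\beta,\beta)$ in front of these records. A context literal on $S$ belongs to $\alpha$, and hence to $\beta$, because $\alpha\cup\beta$ is consistent. A context literal on $Q$ belongs to an earlier $R_j'$. We thus have a description of $\beta\cup\alpha|_Q$. Its charge is at most
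\[
s+1.1\,\gamma(Q)\le s+1.1\cdot\tfrac56\cdot12s=12s.
\]
Finally, $p(\beta\cup\alpha|_Q)\ge p(\alpha\cup\beta)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
The time bound follows from Lemma~\ref{lem:count}, polynomial-time linear programming, and $\lambda^s\le s^{O(s)}M^{O(K)}$. If $h$ is a homomorphism, then setting $p(\alpha)=1$ for $\alpha\subseteq h$ and $p(\alpha)=0$ otherwise gives a feasible solution.

Conversely, let $p$ be feasible and $\ssubw(\bA)\le w$. By Proposition~\ref{prop:core}, $\subw(\bC)\le w$. We prove the following claim by induction on $|D|$.

\emph{If $\alpha$ is a state, $D\subseteq C\setminus\dom\alpha$, and $N(D)\subseteq\dom\alpha$, then $\alpha$ extends to $D$ so that every tuple of $\bC$ meeting $D$ is preserved.}

The case $D=\emptyset$ is trivial. Otherwise apply Lemma~\ref{lem:sep} to $H(\bC)$, any $z\in D$, and the weights $\gamma$ from Lemma~\ref{lem:restrict}. For the resulting order, take $\mu$ from Lemma~\ref{lem:extend}. Since $\mu/(4r)$ is edge-dominated, some $S\in\mathcal S$ has $\mu(S)\le4Kr$. Lemma~\ref{lem:extend} supplies an assignment $\beta$ on $S$. By Lemma~\ref{lem:restrict}, $\alpha_Q=\beta\cup\alpha|_Q$ is a state for every component $Q$ of $H(\bC)-S$.

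The set $D\cap Q$ is disjoint from $\dom\alpha_Q$, and
\[
N(D\cap Q)\subseteq S\cup(N(D)\cap Q)\subseteq\dom\alpha_Q.
\]
It is smaller than $D$ because $z\in S$. By induction, $\alpha_Q$ extends to $D\cap Q$. These extensions assign disjoint sets of new variables, so they combine with $\alpha\cup\beta$ into one map. A tuple that meets some $D\cap Q$ is preserved by induction. Any other tuple meeting $D$ lies in $\dom(\alpha\cup\beta)$, and is preserved because $\alpha\cup\beta$ is consistent. This proves the claim.

Taking $\alpha=\emptyset$ and $D=C$ gives $\bC\to\bB$, and hence $\bA\to\bB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) implies (2) because the arity is at most $|\bA|$. Proposition~\ref{prop:hard} shows that (2) implies (3). Theorem~\ref{thm:lp} shows that (3) implies (1).
\end{proof}

\paragraph{The exponent of $|\bB|$.}
At the price of a larger function of the arity, we can reduce the exponent of $|\bB|$ to nearly $w$.

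\begin{theorem}\label{thm:exp}
Let $\bA$ have arity $r$ and $\ssubw(\bA)\le w$. A core of $\bA$ can be computed in time $((2wr)^r|\bA|)^{O(w\log2w)}$, and $\bA\to\bB$ can be decided in time
\[
2^{O(w^5r^3/\varepsilon^2)}\,|\bA|^{O(w\log 2w)}\,|\bB|^{w+\varepsilon}.
\]
\end{theorem}

Once the core is known we use the following lemma, which is proved in Appendix~\ref{app:exp}.

\begin{lemma}\label{lem:exp}
There is an algorithm that, on any instance $(\bC,\bB)$ with $\bC$ of arity at most $r$, runs in time $2^{O(w^5r^3/\varepsilon^2)}|\bC|^{w+O(1)}|\bB|^{w+\varepsilon}$. It accepts only if $\bC\to\bB$. It does accept if $\bC\to\bB$ and $\subw(\bC)\le w$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
We compute the core by self-reduction, as Chen and Mengel~\cite{CM15} do for bounded treewidth. Start with $\bA'=\bA$. Consider each tuple $t$ once, and delete it from $\bA'$ if $\bA\to\bA'-t$. Theorem~\ref{thm:lp} decides these tests. The final $\bA'$ is equivalent to $\bA$, and this fails after any further deletion. Without its isolated elements, $\bA'$ is therefore a core. Apply Proposition~\ref{prop:core} and Lemma~\ref{lem:exp}.
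\end{proof}

\subsection{Unions of Conjunctive Queries}

A UCQ of small semantic width can contain redundant disjuncts of large semantic width. The relaxation may wrongly accept these, and we cannot remove them by exhaustive containment tests. We deal with them through direct products.

\begin{theorem}\label{thm:ucq}
A UCQ $U$ of arity $r$ with $\ssubw(U)\le w$ can be evaluated within the decision time bounds of Theorems~\ref{thm:lp} and~\ref{thm:exp}, with $|U|$ in place of $|\bA|$. Consequently, Theorem~\ref{thm:main} also holds for recursively enumerable classes of UCQs.
\end{theorem}
\begin{proof}
Call a disjunct \emph{narrow} if its semantic submodular width is at most $w$. Say that $\bA_i$ \emph{passes on} $\bB$ if $\LP(\bA_i\times\bA_j,\bB)$ is feasible for every disjunct $\bA_j$.

If $\bA_i\to\bB$, then all these products map to $\bB$, so $\bA_i$ passes. Conversely, suppose that $\bA_i$ passes. By Proposition~\ref{prop:core} there is a narrow $\bA_j$ with $\bA_j\to\bA_i$. Then $\bA_i\times\bA_j$ is equivalent to $\bA_j$, and Theorem~\ref{thm:lp} gives $\bA_j\to\bB$. Hence $U$ holds on $\bB$ if and only if some disjunct passes. This proves the first time bound. Taking $j=i$ also shows that a narrow $\bA_i$ passes exactly when $\bA_i\to\bB$.

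For the second bound, run the deletion procedure of Theorem~\ref{thm:exp} on a copy $\bA_i'$ of each disjunct. Delete $t$ if $\bA_i$ passes on $\bA_i'-t$. Then $U$ holds on every resulting $\bA_i'$, so $\bA_i'\to\bB$ implies that $U$ holds on $\bB$. For narrow $\bA_i$ the result is a core of $\bA_i$. If $U$ holds on $\bB$, then some narrow disjunct maps to $\bB$. It therefore suffices to apply Lemma~\ref{lem:exp} to all $\bA_i'$ and to accept if one call accepts.

The characterization follows as before from Proposition~\ref{prop:hard}.
\end{proof}

\section{On Plain Tractability for Growing Arity}\label{sec:ptime}

For fixed $w$, the factor $(2wr)^r$ is polynomial in the input size $N$ as long as $r\log r=O(\log N)$. Theorems~\ref{thm:lp} and~\ref{thm:ucq} and Proposition~\ref{prop:hard} thus extend Grohe's theorem to slowly growing arity.

\begin{corollary}\label{cor:ptime}
Consider a recursively enumerable class of structures or UCQs whose members of size $n$ have arity $O(\log n/\log\log n)$. Assuming $\mathrm{FPT}\ne\mathrm{W}[1]$, polynomial-time solvability, fixed-parameter tractability, and bounded semantic submodular width are equivalent for this class.
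\end{corollary}

Fractional hypertree width cannot replace submodular width here. There are hypergraph classes of bounded submodular width and unbounded fractional hypertree width~\cite{Mar11,Mar13}. Adding a sufficiently long disjoint path to each member meets the arity condition. Giving each edge its own relation symbol then turns the members into cores.

We do not prove the corollary for unrestricted arity. For arity $O(\log N)$ and fixed $w$, our bound is $N^{O(\log\log N)}$. The loss occurs in Lemma~\ref{lem:count}, where naming each literal can take order $\log r$ bits and a description can have order $\log r$ contexts.

\section{Conclusion \& Outlook}\label{sec:concl}

The characterization of Chen, Gottlob, Lanzinger and Pichler remains true when the numbers of variables and constraints are removed from the parameter. On its tractable side, the dependence on both is polynomial, with an exponent independent of the arity. The exponent of the database can at the same time be made arbitrarily close to the semantic submodular width.

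The main remaining question is whether bounded semantic submodular width implies polynomial time for every arity. A first step would be to replace the factor $r^{O(r)}$ by $2^{O(r)}$ for fixed $w$, which would settle logarithmic arity.

\appendix

\section{Full Proof of Lemma~\ref{lem:sep}}\label{app:sep}

The proof combines three known ideas. The minimax step is that of Lanzinger~\cite{Lan26}, who builds on the fractional separators of~\cite{KLSSX24}. The second step is a form of region growing~\cite{LR99}. The ordering by scales in the third step is a variant of Marx's~\cite{Mar13}.

Write $V=V(H)$. We may assume $\gamma(V)=1$, replacing $\gamma$ by uniform weights if it is zero.

\paragraph{Step 1: vertex lengths.}
Call $X$ \emph{halving} if every component of $H-X$ has $\gamma$-weight at most $1/2$. Every tree decomposition has a halving bag. So for all edge-dominated nonnegative vertex weights $\mu$, some halving $X$ has $\mu(X)\le w$. These $\mu$ form a polytope. By the minimax theorem there is a random halving set $X$ with $\mathbb E\,\mu(X)\le w$ for all of them. By linear programming duality there are edge weights $y_e\ge0$ of total at most $w$ such that
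\[
x_v:=\sum_{e\ni v}y_e\ge\Pr[v\in X]\qquad(v\in V).
\]
Add weight 1 to an edge containing $z$, and spread another unit evenly over all edges. Now $x_z\ge1$, every $x_v$ is positive, and $\sum_ey_e\le3w$. For every edge-dominated $\mu$,
\begin{equation}\label{eq:dual}
\sum_v\mu(v)x_v=\sum_ey_e\,\mu(e)\le3w.
\end{equation}

Let $V_0=\{v:x_v>1/32\}$. Then $z\in V_0$, and $\mu(V_0)\le96w$ by~\eqref{eq:dual}. The length of a path is the sum of $x_v$ over all its vertices. Let $d$ denote the least length of a connecting path in $H-V_0$, and put $\Ball(Z,\rho)=\{v:d(Z,v)\le\rho\}$.

If $d(u,v)\le1/4$, then $u$ and $v$ lie in the same component of $H-X$ with probability at least $3/4$. Since $X$ is halving,
\begin{equation}\label{eq:ball}
\gamma(\Ball(\{u\},1/4))\le2/3\qquad(u\notin V_0).
\end{equation}
If every component of $H-V_0$ has weight at most $5/6$, place $V_0$ first in the order and take $\mathcal S=\{V_0\}$. Otherwise let $G$ be the component with $\gamma(G)>5/6$.

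\paragraph{Step 2: an interval of balanced separators.}
For $1/8\le\rho\le1/4$, let $n(\rho)$ be the least size of a set $Z\subseteq G$ with $\gamma(\Ball(Z,\rho))>5/6$. By~\eqref{eq:ball}, $n(\rho)\ge2$.

We claim that $n(1/8)\le192w$. By~\eqref{eq:ball}, each $u\in G$ is at distance more than $1/4$ from some vertex of $G$. A shortest path to that vertex has an initial segment $P_u$ of length in $(1/32,1/16]$. Shortest paths have no chords, so an edge contains at most two vertices of $P_u$. The edges meeting $P_u$ therefore have total $y$-weight more than $1/64$. Choose a maximal $Z\subseteq G$ such that no edge meets both $P_u$ and $P_{u'}$ for distinct $u,u'\in Z$. Then $|Z|\le192w$. For each $v\in G$, some edge meets both $P_v$ and a path $P_u$ with $u\in Z$, so $d(Z,v)\le1/8$. This proves the claim.

Put $\delta=1/(8\lceil\log(192w)\rceil)$, and divide $[1/8,1/4]$ into intervals of length $\delta$. One of them, $J=[\rho,\rho+\delta]$, satisfies
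\[
n(\rho)\le2n(\rho+\delta)\le4\bigl(n(\rho+\delta)-1\bigr).
\]
Split a set attaining $n(\rho)$ into at most four parts, each of size less than $n(\rho+\delta)$. One part $Z$ has
\[
\gamma(\Ball(Z,\rho))>1/6,\qquad\gamma(\Ball(Z,\rho+\delta))\le5/6.
\]

For $v\in G$ let $a_v=d(Z,v)$ and $I_v=[a_v-x_v,a_v]$. Adjacent $u,v\in G$ satisfy $a_v\le a_u+x_v$ and $a_u\le a_v+x_u$, so their intervals intersect. Fix $t\in J$, and delete $V_0$ and all $v\in G$ with $t\in I_v$. In a remaining component inside $G$, all intervals lie on the same side of $t$. The component is thus contained in $\Ball(Z,\rho+\delta)$ or disjoint from $\Ball(Z,\rho)$. In either case its weight is at most $5/6$. Components outside $G$ have weight less than $1/6$.

\paragraph{Step 3: making the separators closed.}
For $v\in G$, let $\sigma_v$ be the integer power of two with $x_v\le\sigma_v<2x_v$, and let $m_v=\lfloor a_v/\sigma_v\rfloor$. Every point of $I_v$ is within $\sigma_v$ of $m_v\sigma_v$. Let $\widehat I_v$ be the closed interval with center $m_v\sigma_v$ and radius $5\sigma_v$ if $m_v$ is even, or $4\sigma_v$ if $m_v$ is odd. It contains $I_v$ and has length at most $20x_v$.

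Order $V_0$ first. Continue with $G$ by decreasing $\sigma_v$, placing even $m_v$ before odd $m_v$ when $\sigma_v$ is the same. End with the other vertices.

If $u<v$ are adjacent in $G$, then $\widehat I_v\subseteq\widehat I_u$. To check this, suppose first that $\sigma_u\ge2\sigma_v$. The centers differ by at most $\sigma_u+\sigma_v$, and $\sigma_u+\sigma_v+5\sigma_v\le4\sigma_u$. Suppose next that $\sigma_u=\sigma_v$. Then $|a_u-a_v|\le\sigma_u$, so $|m_u-m_v|\le1$. Either the two intervals coincide, or $m_u$ is even, $m_v$ is odd and the centers differ by $\sigma_u$. The inclusion holds in both cases.

Consequently, the sets
\[
S_t=V_0\cup\{v\in G:t\in\widehat I_v\}\qquad(t\in J)
\]
are closed. They contain $z$ and the separators of Step~2, which gives property~(1). For uniformly random $t\in J$, inequality~\eqref{eq:dual} gives
\[
\mathbb E\,\mu(S_t)\le96w+\frac{20}{\delta}\sum_v\mu(v)x_v\le96w+\frac{60w}{\delta}.
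\]
Property~(2) follows with $K=\lceil96w+60w/\delta\rceil=O(w\log2w)$.\qed

\section{Full Proof of Lemma~\ref{lem:exp}}\label{app:exp}

We construct one family $\mathcal F$ of partial assignments such that every solution has a tree decomposition whose bag assignments lie in $\mathcal F$. Joins guided by submodularity also underlie PANDA and Jaguar~\cite{ANS17,AC26a}. The concave correction term below is due to Marx~\cite{Mar13}.

Let $\mathcal T$ and $M$ refer to $(\bC,\bB)$. Put
\[
\eta=\frac{\varepsilon}{2w},\qquad n=\lceil\log M\rceil,\qquad d=2\lceil2wr/\eta\rceil,\qquad c=3d+4,
\]
\[
g(i)=c\,i(2d-i)+\eta ni/r,\qquad a=n+2+g(r),\qquad\Lambda=wa+1.
\]
The function $g$ is increasing on $[0,d]$. Since $d\ge4wr/\eta$, we have
\begin{equation}\label{eq:cap}
g(d/2)\ge3cdwr+2wn\ge\Lambda.
\end{equation}

\paragraph{Constructing the family.}
We maintain masses $u(\alpha)\ge0$ on partial assignments with at most $d$ literals. Initially $u(\emptyset)=1$, $u(\tau)=2^{-n}$ for $\tau\in\mathcal T$, and all other masses are zero. Put
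\[
m(\alpha)=\sum_{\beta\supseteq\alpha}u(\beta),\qquad\kappa(\alpha)=\lceil-\log m(\alpha)\rceil,
\]
with $\kappa(\alpha)=\infty$ if $m(\alpha)=0$. Let $\mathcal F=\{\alpha:m(\alpha)>0\}$, which is closed under subsets. A triple $(\alpha,\beta,\zeta)$ of members of $\mathcal F$ with $\zeta\subseteq\alpha\cap\beta$ is \emph{active} if
\[
j:=\kappa(\alpha)+\kappa(\beta)-\kappa(\zeta)+c\le\Lambda.
\]
Applying it means raising $u(\alpha\cup\beta)$ to $2^{-j}$ if it is smaller, provided that $\alpha\cup\beta$ is a partial assignment with at most $d$ literals.

We keep a queue that initially contains all of $\mathcal F$, and insert $\alpha$ whenever $\kappa(\alpha)$ drops. To process $\alpha$, we list the currently active triples with first entry $\alpha$, together with their values $j$, and then apply them.

We bound the total mass $P$ at any moment. Consider all quadruples $(\alpha,\beta,\zeta,i)$ such that $(\alpha,\beta,\zeta)$ has been active at a time when $\kappa(\zeta)=i$. Give the quadruple the largest value that $2^{-j}$ had at such a time. Fix $\zeta$ and $i$. At the last time so far when $\kappa(\zeta)=i$, we had
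\[
\sum_{\alpha\supseteq\zeta}2^{-\kappa(\alpha)}\le\sum_{\alpha\supseteq\zeta}m(\alpha)\le2^dm(\zeta)<2^{d+1-i}.
\]
Since $\kappa$ never increases, the values of the quadruples with this $\zeta$ and $i$ sum to at most $2^{2d+2-c-i}$. Summing over all $i$ at least the current $\kappa(\zeta)$ gives at most $2^{2d+3-c}m(\zeta)$. Summing over $\zeta$ gives at most $2^{3d+3-c}P=P/2$.

Every mass is either initial or bounded by the value of a quadruple that produced it. The initial total is at most 2. Hence $P\le2+P/2$, that is, $P\le4$.

Each quadruple has value at least $2^{-\Lambda}$, so at most $2^{\Lambda+1}$ triples are ever active. Each positive mass is at least $2^{-\Lambda}$, so $|\mathcal F|\le2^{\Lambda+d+2}$. Finite values of $\kappa$ lie between $-2$ and $\lceil\Lambda\rceil$, so each $\alpha$ is processed $O(\Lambda)$ times. For each $\zeta$ we keep its supersets in $\mathcal F$ sorted by $\kappa$. The active triples with given $\alpha$ and $\zeta$ then form an initial segment of this list. The queue therefore empties in time $2^{\Lambda+O(d)}\Lambda^{O(1)}$.

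At the end, every active triple for which $\alpha\cup\beta$ is a partial assignment with at most $d$ literals satisfies
\begin{equation}\label{eq:approx}
\kappa(\alpha\cup\beta)\le j.
\end{equation}
Indeed, $\alpha$ or $\beta$ was processed after both had reached their final values of $\kappa$. At that time $\kappa(\zeta)$ was at least its final value, so $j$ was at most its final value.

\paragraph{Every solution decomposes over $\mathcal F$.}
Suppose that $\subw(\bC)\le w$ and that $h$ is a homomorphism from $\bC$ to $\bB$. For $X\subseteq C$ with $|X|\le d$, put
\[
b(X)=\min\{\Lambda,\ \kappa(h|_X)-\kappa(\emptyset)+g(|X|)\},
\]
and put $b(X)=\Lambda$ for larger $X$. Then $b$ is monotone and $b(\emptyset)=0$. Since $-2\le\kappa(\emptyset)\le0$ and $h|_e\in\mathcal T$, we have $b(e)\le a$ for every edge $e$.

We check that $b$ is submodular. By monotonicity it suffices to consider incomparable $X,Y$ with $b(X),b(Y)<\Lambda$. By~\eqref{eq:cap}, $|X\cup Y|\le d$. Moreover,
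\[
g(|X|)+g(|Y|)-g(|X\cap Y|)-g(|X\cup Y|)=2c\,|X\setminus Y|\,|Y\setminus X|\ge c.
\]
Let $j$ be the value for the triple $(h|_X,h|_Y,h|_{X\cap Y})$. It follows that
\[
b(X)+b(Y)-b(X\cap Y)\ge j-\kappa(\emptyset)+g(|X\cup Y|).
\]
If $j\le\Lambda$, the right side is at least $b(X\cup Y)$ by~\eqref{eq:approx}. Otherwise it exceeds $\Lambda\ge b(X\cup Y)$.

Apply the definition of submodular width to $b/a$. We obtain a tree decomposition with $b(X)\le wa<\Lambda$ for all bags $X$. In particular, $h|_X\in\mathcal F$ for every bag.

\paragraph{Dynamic programming.}
Consider pairs $(\alpha,D)$ in which $D$ is nonempty and connected, $\alpha\in\mathcal F$, and $\dom\alpha=N(D)$. Inductively, call such a pair \emph{solved} if there is $\beta\in\mathcal F$ such that
\begin{enumerate}
\item $\alpha\subsetneq\beta$ and $\dom\beta\subseteq D\cup N(D)$;
\item $\beta$ preserves all tuples inside its domain;
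\item $(\beta|_{N(D')},D')$ is solved for each component $D'$ of $D\setminus\dom\beta$.
\end{enumerate}
Accept if $(\emptyset,D)$ is solved for every component $D$ of $H(\bC)$. Each $\beta$ gives at most $2^d|C|$ rules, because $D$ is a component of $H(\bC)-\dom\alpha$. These are Horn rules, so they can be evaluated in time linear in their total size.

By induction, the assignment of a solved pair extends to $D$ so that all tuples meeting $D$ are preserved. Hence acceptance implies $\bC\to\bB$.

Conversely, take $h$ and its decomposition as above. We show by induction on $|D|$ that $(h|_{N(D)},D)$ is solved whenever $D$ is a component of $H(\bC)-X$, where $X$ is a bag or is empty. There is a bag $X'$ that meets $D$ and contains $N(D)$. If $X$ is empty, any bag meeting $D$ will do. Otherwise the bags meeting $D$ form a subtree, and we take its bag nearest to $X$. Every vertex of $N(D)$ occurs both in $X$ and in that subtree, so it occurs in $X'$. Let $\beta$ be the restriction of $h$ to $X'\cap(D\cup N(D))$. The components of $D\setminus X'$ are smaller than $D$ and are components of $H(\bC)-X'$. So $\beta$ satisfies all three conditions, and the algorithm accepts.

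The total time is $2^{\Lambda+O(d)}(\Lambda|\bC|)^{O(1)}$. Here $d=O(w^2r/\varepsilon)$ and $\Lambda\le(w+\varepsilon/2)\log M+O(w^5r^3/\varepsilon^2)$. The powers of $\log M$ are bounded by $\varepsilon^{-O(1)}M^{\varepsilon/2}$ up to a constant factor. This gives the stated running time.\qed

\end{document}
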